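\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{inttheorem}[1]
 {\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{HOMOLOGY OF NILPOTENT GROUPS \\ AND LIE RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}\small
\emph{One face, one voice, one habit, and two persons,}\\
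\emph{A natural perspective, that is and is not!}\\[2pt]
William Shakespeare, \emph{Twelfth Night}
\end{flushright}

\begin{abstract}\noindent
We prove that a free nilpotent group of class at least six, on at least three
generators, does not have the integral homology of the corresponding free
nilpotent Lie ring. For the unitriangular group $U_n(\Z)$ we find the exact
range in which group and Lie ring agree at a prime $p$: it is $n\leq p+2$.
We also construct, for each prime, a group of class three for which they
disagree. The discrepancies arise from the difference between a strict
polynomial functor and its underlying numerical functor.
\end{abstract}

\bigskip

\noindent
The real homology of a finitely generated, torsion-free nilpotent group was
identified with that of a Lie algebra by Nomizu \cite{Nomizu} in 1954.
Lambe \& Priddy \cite{LP} showed in 1982 that it suffices to invert finitely
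many primes; see also Cenkl \& Porter \cite{CP}.

More is known for the two standard families, where there is an evident choice
of Lie ring. A free nilpotent group has the same \emph{integral} homology as the
free nilpotent Lie ring in all degrees if the class is two, by
Kuz'min \& Semenov \cite{KS}, and in degrees up to three whatever the class, by
Igusa \& Orr \cite{IO}. The group $U_n(\Z)$ of upper unitriangular matrices has
the same homology as the ring $\uu_n$ of strictly upper triangular matrices at
all primes $p\geq n-1$, by Dwyer \cite{Dwyer}. These are exactly the primes at
which $H_*(\uu_n)$ has no torsion (Lampret \& Vavpeti\v{c} \cite{LV}).
These results leave open the question:
\emph{Do free nilpotent groups and unitriangular groups always have the same
homology as their Lie rings?}

Our starting point is Xantcha's comparison \cite{Xantcha} of numerical and
strict polynomial functors. A numerical functor admits extension of scalars to
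binomial algebras, and a strict one to all commutative algebras. The strict
structure is additional information, as the Frobenius twist shows. Now a
unipotent group element acts on a functor through the numerical structure
alone, whereas an element of the Lie ring acts through the strict one.
We measure the difference by a non-negative integer $\delta$, the \emph{defect}
(Definition \ref{D: Defect}). Writing $b_i$ for Betti numbers modulo $p$, we have:

\begin{inttheorem}{\ref{T: Defect} (The Defect Theorem)}
For a shear extension $G=N\rtimes\Z$, with associated Lie ring $\g=\n\rtimes\Z$,
$$
b_i(\g)-b_i(G)\geq \delta\big(H_i(\n;\F_p)\big)+\delta\big(H_{i-1}(\n;\F_p)\big).
$$
\end{inttheorem}

It is thus enough to locate one summand of positive defect in the homology of
a Lie ring. In the free case we find it among the chains of extremal weight,
and it shows that the theorem of Kuz'min \& Semenov does not extend to all classes:

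\begin{inttheorem}{\ref{T: Free}}
Let $G$ and $L$ be the free nilpotent group and the free nilpotent Lie ring of
class $c$ on $r\geq3$ generators. If $c\geq 4p-2$, then
$\sum b_i(G)<\sum b_i(L)$. In particular, $H_*(G;\Z)\not\cong H_*(L;\Z)$ for all
$c\geq 6$.
\end{inttheorem}

Our argument does not decide the classes $3$, $4$ and $5$, nor the case of two
generators.

One might hope for agreement at least at the primes exceeding the class, where
the Lazard correspondence applies. For general nilpotent groups this also fails:

\begin{inttheorem}{\ref{T: Three}}
For every prime $p$ there is a torsion-free nilpotent group $G$, of class $3$ and
Hirsch length $6p$, with $b_{2p}(G)<b_{2p}(\g)$. Here $\g$ is the graded Lie ring of
$G$, and for $p\geq5$ the pro-$p$ completion of $G$ is the Lazard correspondent
of $\g\otimes\Z_p$.
\end{inttheorem}

For the unitriangular groups the answer is complete. Agreement persists for one
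step beyond Dwyer's range, although torsion has by then appeared, and no further:

\begin{inttheorem}{\ref{T: Unitriangular}}
There is an isomorphism $H_*(U_n(\Z);\Z_{(p)})\cong H_*(\uu_n;\Z_{(p)})$ if and
only if $n\leq p+2$. In particular, the integral homology groups agree if and
only if $n\leq4$.
\end{inttheorem}

The smallest instance, $U_5(\Z)$ at the prime $2$, is within reach of machine
calculation, and we claim no priority for that single case.

\section{Groups and Lie Rings}

A prime $p$ is fixed throughout, and $\Z_p$ denotes the $p$-adic integers.
Lie rings are free of finite rank as abelian groups. The homology $H_*(\n;k)$ is
that of the Chevalley--Eilenberg complex $\Lambda\n\otimes k$. For a group or a
Lie ring, we put $b_i=\dim H_i(-;\F_p)$.

A finitely generated nilpotent group $N$ will be called \textbf{regular} if its
lower central factors are torsion-free. Their direct sum is a graded Lie ring
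$\gr N$. The induced grading of $\Lambda\gr N$ will be called the \textbf{height}.

The following spectral sequence goes back to May \cite{May} and Lazard
\cite{Lazard}; for nilpotent groups, see \cite{IO}. We recall its construction.

\begin{theorem}\label{T: May}
Let $N$ be regular, let $\n=\gr N$, and let $k$ be $\F_p$ or $\Z_p$. There is a
spectral sequence with first page $H_*(\n;k)$, converging to $H_*(N;k)$ with a
finite descending filtration by height. Its differentials lower the degree by
one and strictly raise the height. Endomorphisms of $N$ act on it, and on the
first page they act through $\n$.
\end{theorem}

\begin{proof}
Filter $\Z[N]$ by the powers of the augmentation ideal. The enveloping ring
$U(\n)$ maps onto $\gr\Z[N]$. The map is rationally injective by Quillen
\cite{Quillen}, and $U(\n)$ is torsion-free, so it is an isomorphism.
The Chevalley--Eilenberg resolution therefore lifts to a filtered resolution $P$
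of $\Z$ by finitely generated free modules over the completion $R$ of $\Z[N]$.
An endomorphism of $N$ lifts to a filtered, semilinear chain map of $P$.

The ring $\Z[N]$ is noetherian and its augmentation ideal has the Artin--Rees
property \cite{NG}. Hence $R$ is flat over $\Z[N]$, with $R\otimes_{\Z[N]}\Z=\Z$.
So $k\otimes_R P$ computes $H_*(N;k)$. This complex is finitely filtered, and its
associated graded complex is $\Lambda\n\otimes k$.
\end{proof}

We shall twice use a standard device for finding small summands of a large
complex.

\begin{lemma}\label{L: Extremal}
Let $\n$ be a nilpotent Lie ring with a $\Z$-grading $\ell$. Let $\n_0$ and $\n_+$
be its parts with $\ell=0$ and $\ell>0$, and let $\omega$ generate the top exterior
power of $\n_+$. Then $\xi\mapsto\xi\wedge\omega$ is an isomorphism of complexes
from $\Lambda\n_0$ onto the summand of $\Lambda\n$ on which $\ell$ is greatest.
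It commutes with all unipotent automorphisms and nilpotent derivations that
preserve $\ell$.
\end{lemma}

\begin{proof}
A monomial maximises $\ell$ exactly when it contains every basis vector with
$\ell>0$ and none with $\ell<0$. The terms of
$\partial(\xi\wedge\omega)-\partial\xi\wedge\omega$ have as coefficients the traces
of operators $\ad a$ on $\n_+$, for $a\in\n_0\oplus\n_+$. These traces vanish by
nilpotence. Likewise, the automorphisms in question fix $\omega$ and the
derivations annihilate it.
\end{proof}

\section{Numerical versus Strict Actions}

Let $F$ be a strict polynomial functor in the sense of Friedlander \& Suslin
\cite{FS}, and let $\nu$ be an endomorphism of degree $1$ of a graded lattice $V$.
Extension of scalars to $\Z[t]$ gives
$$
F(1+t\nu)=1+tE+t^2E_2+\cdots,
$$
where $E$ has degree $1$ and $E_i$ has degree $i$. The group element $1+\nu$ acts on
$F(V)$ by $u=1+E+E_2+\cdots$, and the Lie ring element $\nu$ acts by $E$.

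The operator $u$ depends only on the underlying numerical functor. That functor
extends to binomial algebras \cite{Xantcha}, but $E$ is read off over the dual
numbers $\Z[t]/t^2$, which are not binomial. In the presence of torsion, $E$ cannot
be recovered from $u$. We abstract the situation as follows.

\begin{definition}\label{D: Defect}
A \textbf{shear module} is a finite-dimensional graded $\F_p$-vector space $M$ with
endomorphisms $E$ and $u$, such that $E$ has degree $1$ and $u-1-E$ is a sum of
homogeneous maps of degrees at least $2$. Its \textbf{defect} is
$$
\delta(M)=\dim\Ker E-\dim\Ker(u-1).
$$
\end{definition}

Tensor products and exterior powers of shear modules are shear modules, with $u$
acting diagonally and $E$ as a derivation. The defect is additive on direct sums.

\begin{lemma}\label{L: Semicontinuity}
In a shear module, $\dim\Ker(u-1)^m\leq\dim\Ker E^m$ for all $m\geq1$. In
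particular, the defect is non-negative, and a module with a summand of positive
defect has positive defect.
\end{lemma}

\begin{proof}
The lowest homogeneous component of an element of $\Ker(u-1)^m$ lies in
$\Ker E^m$. The lowest components of the elements of a subspace span a space of
the same dimension.
\end{proof}

\begin{example}\label{X: Frobenius}
For a free $\Z_p$-module $V$, the \textbf{Frobenius twist} is the quotient of
divided powers
$$
V^{(1)}=\Gamma^pV\big/\big(V\cdot\Gamma^{p-1}V\big).
$$
Its underlying functor is $V/pV$, by $v\mapsto v^{[p]}$; compare \cite{Xantcha}.
Let $V$ have the basis $y,y'$, with $\nu y=y'$ and $\nu y'=0$. In $V^{(1)}$,
$$
Ey^{[p]}=y'y^{[p-1]}=0, \qquad\text{but}\qquad
uy^{[p]}=(y+y')^{[p]}=y^{[p]}+y'^{[p]}.
$$
So $V^{(1)}$ has defect $1$, whereas $V/pV$ with its linear structure has
defect~$0$.
\end{example}

Let $N$ be a regular group and $G=N\rtimes\langle x\rangle$, with $x$ of infinite
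order. Conjugation by $x$ induces an automorphism $u$ of $\n=\gr N$. We call $G$ a
\textbf{shear extension} if $\n$ is given a second grading, for which
$$
u=1+E+(\text{terms of degree at least }2)
$$
with $E$ of degree $1$. Then $E$ is a derivation, and $\g=\n\rtimes\Z E$ is the
\textbf{associated Lie ring}. Each $H_i(\n;\F_p)$ is a shear module.

\begin{theorem}[The Defect Theorem]\label{T: Defect}
For a shear extension $G=N\rtimes\Z$, with associated Lie ring $\g=\n\rtimes\Z$,
$$
b_i(\g)-b_i(G)\geq \delta\big(H_i(\n;\F_p)\big)+\delta\big(H_{i-1}(\n;\F_p)\big).
$$
\end{theorem}

\begin{proof}
Write $H_i=H_i(\n;\F_p)$. The complex $\Lambda\g$ is the mapping cone of $E$ on
$\Lambda\n$. The kernel and cokernel of an endomorphism have equal dimension, so
$$
b_i(\g)=\dim\Ker(E\,|\,H_i)+\dim\Ker(E\,|\,H_{i-1}).
$$
In the same way, the Wang sequence gives
$$
b_i(G)=\dim H_i(N;\F_p)^x+\dim H_{i-1}(N;\F_p)^x.
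$$

By Theorem \ref{T: May}, $H_i(N;\F_p)$ has an $x$-stable filtration whose associated
graded module is a subquotient of $H_i$, with $x$ acting as $u$. The dimension of the
fixed space does not decrease on passing to the associated graded module. It does
not increase on passing to a submodule. Nor does it increase on passing to a
quotient, since it is also the dimension of the coinvariants. Hence
$\dim H_i(N;\F_p)^x\leq\dim\Ker(u-1\,|\,H_i)$, and the theorem follows.
\end{proof}

\section{Exterior Powers}

Let $J_m=\F_p[t]/t^m$, a shear module with $E=t$ and $u=1+t$. It is known that a
unipotent and a nilpotent Jordan block may act on an exterior power with different
Jordan types; Korhonen \cite{Korhonen} treats exterior squares in characteristic two.
We need an instance for every prime. Put
$$
q=p(p-1)+1, \qquad M=\Lambda^pJ_{2p}, \qquad M'=\Lambda^{p-1}J_{2p-1}.
$$

\begin{lemma}\label{L: Length}
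On $M$ one has $E^q=0$ and $(u-1)^q\neq0$. On $M'$, the operator $E$ has a Jordan
block of size exactly $q$.
\end{lemma}

\begin{proof}
Put $\theta=t^p$, so that $\theta^2=0$ on both blocks. On an exterior power, $E^p$ is
the derivation induced by $\theta$, and $u^p$ is the automorphism induced by $1+\theta$.

Write $J_{2p}=\bigoplus_{i=0}^{p-1}V_i$, where $V_i$ is spanned by $t^i$ and
$t^i\theta$. Then $M$ is the direct sum of the spaces $\bigotimes_i\Lambda^{d_i}V_i$
with $\sum d_i=p$. Let $W$ be the summand with all $d_i=1$, and $W'$ the sum of the
others. In a summand of $W'$, at most $p-2$ of the $d_i$ equal $1$. The derivation
$\theta$ has square zero on $V_i$ and vanishes on $\Lambda^0V_i$ and $\Lambda^2V_i$.
Hence $E^{p(p-1)}W'=0$. Since $t$ maps $V_i$ into $V_{i+1}$, with indices modulo $p$,
we have $EW\subseteq W'$. Therefore $E^q=0$.

For $u$, use instead the decomposition $J_{2p}=\bigoplus_{i=0}^{p-1}(1+t)^iV_0$.
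The summand of $M$ with one factor from each term is free of rank one over
$\F_p[\theta_0,\dots,\theta_{p-1}]/(\theta_i^2)$, on the generator
$$
w=1\wedge(1+t)\wedge\dots\wedge(1+t)^{p-1}.
$$
As $(1+t)^p=1+\theta$ and $(-1)^{p-1}=1$ in $\F_p$, we have
$$
u\big(f(\theta_0,\dots,\theta_{p-1})w\big)
=f(\theta_1,\dots,\theta_{p-1},\theta_0)(1+\theta_0)w.
$$
Thus $(u-1)^p=u^p-1$ is multiplication by $\prod(1+\theta_i)-1$. It follows that
$(u-1)^{p(p-1)}w=fw$, where $f$ is symmetric and equals $(p-1)!$ times the
elementary symmetric function of degree $p-1$, plus a term of degree $p$. So
$$
(u-1)^qw=\theta_0fw=(p-1)!\,\theta_0\cdots\theta_{p-1}w\neq0.
$$

Finally, the highest and lowest degrees in $M'$ differ by $p(p-1)$, so $E^q=0$ on
$M'$. On the other hand,
$$
E^{p(p-1)}(1\wedge t\wedge\dots\wedge t^{p-2})
=(p-1)!\;t^p\wedge\dots\wedge t^{2p-2}\neq0. \qedhere
$$
\end{proof}

\begin{theorem}\label{T: Exterior}
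Let $\nu$ be a nilpotent endomorphism of a finite-dimensional $\F_p$-vector space
$X$, with a Jordan block of size $2p$ and one of size $2p-1$. Then the fixed space
of $\Lambda(1+\nu)$ on $\Lambda X$ has strictly smaller dimension than the kernel of
the derivation induced by $\nu$.
\end{theorem}

\begin{proof}
A Jordan decomposition makes $X$ a sum of shear modules $J_m$, and exhibits
$M'\otimes M$ as a summand of $\Lambda X$. It is enough to prove that
$\delta(M'\otimes M)>0$.

For partitions $\alpha$ and $\beta$, put
$\langle\alpha,\beta\rangle=\sum_{i,j}\min(\alpha_i,\beta_j)$. This is the dimension
of the space of homomorphisms between modules of these Jordan types. Let $M_E$ and
$M_u$ be the Jordan types of $E$ and $u-1$ on $M$, and similarly for $M'$. A module and
its dual have the same type, so
$$
\delta(M'\otimes M)=\langle M'_E,M_E\rangle-\langle M'_u,M_u\rangle.
$$
For a single part $m$, we have $\langle m,M_E\rangle=\dim\Ker E^m$ and
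$\langle m,M_u\rangle=\dim\Ker(u-1)^m$. Apply Lemma \ref{L: Semicontinuity} first
to $M'$ and then to $M$:
$$
\langle M'_u,M_u\rangle\leq\langle M'_E,M_u\rangle\leq\langle M'_E,M_E\rangle.
$$
By Lemma \ref{L: Length}, $q$ is a part of $M'_E$ and
$\langle q,M_u\rangle<\dim M=\langle q,M_E\rangle$. So the second inequality is strict.
\end{proof}

\section{Free Nilpotent Groups}

Let $G$ and $L$ be the free nilpotent group and Lie ring of class $c$ on a finite set
$\{x\}\cup Y$. By the theorem of Magnus and Witt, $L=\gr G$. For the facts about free
Lie rings used here, see \cite{Reutenauer}.

Let $\n$ be the ideal of $L$ generated by $Y$. By Lazard elimination, $\n$ is the free
Lie ring on the elements
$$
y_i=(\ad x)^iy, \qquad y\in Y,\ i\geq0,
$$
modulo the brackets of length greater than $c$, where $y_i$ has length $i+1$.
We have $L=\n\rtimes\Z E$, with $Ey_i=y_{i+1}$. Let $N$ be the normal closure of $Y$
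in $G$, so that $G=N\rtimes\langle x\rangle$.

\begin{lemma}\label{L: Elimination}
The group $N$ is regular, with $\gr N=\n$, and $x$ acts on $\n$ by
$uy_i=y_i+y_{i+1}$. Hence $G$ is a shear extension, with associated Lie ring $L$.
\end{lemma}

\begin{proof}
Put $g_{y,0}=y$ and $g_{y,i+1}=xg_{y,i}x^{-1}g_{y,i}^{-1}$, so that $g_{y,c}=1$. The
subgroup generated by these elements is stable under conjugation by $x$. It is also
stable under conjugation by $x^{-1}$, by descending induction on $i$. So it is $N$.

Sending $y_i$ to the class of $g_{y,i}$ maps the free Lie ring on the $y_i$ onto
$\gr N$. A bracket of length greater than $c$ goes to zero, because the corresponding
commutator is trivial in $G$. We obtain a surjection $\n\to\gr N$. Both sides have
rank one less than the Hirsch length of $G$, and $\n$ is torsion-free, so this is an
isomorphism. The formula for $u$ follows from $xg_{y,i}x^{-1}=g_{y,i+1}g_{y,i}$.
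For the second grading, give $y_i$ the degree $i$.
\end{proof}

\begin{theorem}\label{T: Free}
Let $G$ and $L$ be the free nilpotent group and the free nilpotent Lie ring of
class $c$ on $r\geq3$ generators. If $c\geq 4p-2$, then
$\sum b_i(G)<\sum b_i(L)$. In particular, $H_*(G;\Z)\not\cong H_*(L;\Z)$ for all
$c\geq 6$.
\end{theorem}

\begin{proof}
Put $s=c-2p+1$. Then $s\geq3$ and $2s\geq c$. Choose distinct $y,z\in Y$, and grade
$\n$ by
$$
\ell(y_i)=1, \qquad \ell(z_i)=1-s, \qquad
\ell(w_i)=-c \quad\text{for all other } w\in Y.
$$
Both $u$ and $E$ preserve $\ell$. A non-zero bracket involving some $w_i$ has
$\ell<0$. Hence $\n_0=\bigoplus_{j\geq1}X_j$, where $X_j$ has degree $j(s-1)$ in $y$
and degree $j$ in $z$. We have $X_j=0$ for $j\geq3$, and $X_2$ is central.

The group $X_1$ has as a basis the brackets
$$
[y_{i_1},[y_{i_2},\dots[y_{i_{s-1}},z_{i_s}]\dots]], \qquad
i_1+\dots+i_s\leq c-s=2p-1.
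$$
A bracket of two of these has length greater than $c$ unless all their indices are
zero, in which case the two are equal. So $\n_0$ is abelian. By Lemma
\ref{L: Extremal}, $\Lambda(\n_0/p)$ is a summand of the shear module $H_*(\n;\F_p)$.

The basis identifies $X_1/p$ with the ring
$$
\F_p[t_1,\dots,t_s]/(t_1,\dots,t_s)^{2p},
$$
on which $E$ is multiplication by $\sigma=\sum t_i$ and $u-1$ is multiplication by
$\tau=\prod(1+t_i)-1$. Each of $\sigma$ and $\tau$ completes $t_1,\dots,t_{s-1}$ to a
system of coordinates. The two operators therefore have the same Jordan type, with
one block of size $2p-d$ for each monomial of degree $d<2p$ in $t_1,\dots,t_{s-1}$.
In particular, the sizes $2p$ and $2p-1$ occur. On $X_2$ both operators vanish.

Thus $u$ is conjugate to $1+E$ on $\n_0/p$, and Theorem \ref{T: Exterior} gives
$\delta(\Lambda(\n_0/p))>0$. The Defect Theorem yields the first assertion.
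The second follows on taking $p=2$, by the universal coefficient theorem.
\end{proof}

\section{Groups of Class Three}

In the remaining examples the defect comes directly from the Frobenius twist.

Let $V$ be the lattice with basis $y,y'$, and let $\nu y=y'$ and $\nu y'=0$. Let $B$ be
the lattice with basis $e_1,\dots,e_{2p-1}$. Form the group
$$
N=\big(V\oplus(V\otimes B)\big)\rtimes B,
$$
where $e\in B$ acts by $v\mapsto v+v\otimes e$ and fixes $V\otimes B$. It is regular,
and its Lie ring is $\n=V\oplus B\oplus(V\otimes B)$, with $[e,v]=v\otimes e$. The
construction is functorial in $V$. Letting $x$ act through $1+\nu$, we obtain a shear
extension $G=N\rtimes\langle x\rangle$, of class $3$ and Hirsch length $6p$.

Its associated Lie ring $\g$ is $\gr G$. The operators $\ad e$ and $\nu$ have square
zero, so both semidirect products are formed by exponentiating the corresponding
actions in $\g$. For $p\geq5$, the pro-$p$ completion of $G$ is therefore
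$\exp(\g\otimes\Z_p)$.

\begin{theorem}\label{T: Three}
For every prime $p$ there is a torsion-free nilpotent group $G$, of class $3$ and
Hirsch length $6p$, with $b_{2p}(G)<b_{2p}(\g)$. Here $\g$ is the graded Lie ring of
$G$, and for $p\geq5$ the pro-$p$ completion of $G$ is the Lazard correspondent
of $\g\otimes\Z_p$.
\end{theorem}

\begin{proof}
We take the group above and work modulo $p$. Let $C(V)$ be the summand of $\Lambda\n$
of degree $p$ in $V$ and degree $1$ in each $e_l$. Its terms are
$$
C^j(V)=\Lambda^{p-j}V\otimes\bigoplus_{|S|=j}V^{\otimes S},
\qquad S\subseteq\{1,\dots,2p-1\},
$$
and $C^j$ lies in homological degree $3p-1-j$. Up to sign, the differential
$C^j\to C^{j+1}$ is the Koszul differential, which moves a vector from the exterior
factor to a vacant place $l\notin S$. Let $H$ be the homology at $C^{p-1}(V)$. It is a
summand of $H_{2p}(\n;\F_p)$.

The multilinear part of $C(\F_p^{\,p})$ has as a basis the placements of non-attacking
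rooks on a $p\times(2p-1)$ board. It is the augmented cochain complex of the
corresponding chessboard complex, with $C^j$ in dimension $j-1$. That complex is
$(p-2)$-connected, by Bj\"orner, Lov\'asz, Vre\'cica \& \v{Z}ivaljevi\'c \cite{BLVZ}.
So the multilinear part is exact at $C^{p-1}$.

For $0<a<p$, the part of $C(V)$ of bidegree $(a,p-a)$ in $(y,y')$ is the complex of
coinvariants of the multilinear part under $S_a\times S_{p-a}$. This group has order
prime to $p$. Hence $H$ is concentrated in the bidegrees $(p,0)$ and $(0,p)$, and
consequently $E=0$ on $H$.

For $v\in V$, put
$$
\xi(v)=v\otimes\sum_{|S|=p-1}v^{\otimes S}.
$$
This is a cycle, since its boundary is $\pm p\sum_{|S|=p}v^{\otimes S}$. We have
$u\xi(y)=\xi(y+y')$, whose component of bidegree $(0,p)$ is $\xi(y')$. That component
is not a boundary, as $C^{p-2}(V)$ has no part of bidegree $(0,p)$. So $u\neq1$ on
$H$, and $\delta(H)>0$. Now apply the Defect Theorem.
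\end{proof}

\section{Unitriangular Groups}

In this section, modules are taken over $\Z_p$. For a free module $V$ of finite rank,
let $\n(V,m)$ be the Lie algebra of those endomorphisms of
$V\oplus\Z_pe_1\oplus\dots\oplus\Z_pe_m$ that annihilate $V$ and send each $e_j$ into
the span of $V$ and $e_1,\dots,e_{j-1}$. Rescaling the $e_j$ grades $\Lambda\n(V,m)$ by
weights. Let $D_m(V)$ be the summand of weight $0$ for $e_1,\dots,e_{m-1}$ and weight
$-p$ for $e_m$. It is a complex of strict polynomial functors of $V$.

\begin{theorem}\label{T: Twist}
The homology of $D_{p+1}(V)$ is the Frobenius twist $V^{(1)}$, placed in degree $2p-1$.
\end{theorem}

\begin{proof}
For a strict polynomial functor $F$, the abelian Lie algebra $V=\Hom(\Z_pe,V)$ acts on
$F(V\oplus\Z_pe)$. Let $\K F$ be the part of weight zero of its Chevalley--Eilenberg
complex:
$$
(\K F)_j(V)=\Lambda^jV\otimes F(V\oplus\Z_pe)_j,
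$$
where the last subscript is the weight for $e$. The construction is exact in $F$. Since
$$
\n(V,m+1)=\n(V\oplus\Z_pe,m)\rtimes V,
$$
the complex $D_{m+1}$ is the total complex of $\K D_m$. Moreover, $D_1$ is $\Lambda^p$,
placed in degree $p$.

\emph{Step 1: Divided powers.}
The complex $\K\Gamma^a$ has the terms $\Lambda^jV\otimes\Gamma^{a-j}V$, and its
differential multiplies a vector from the first factor into the second. (It is the
dual of the de Rham complex.) Choose a basis of $V$. Because
$v\cdot v^{[i-1]}=iv^{[i]}$, the part of multidegree $(i_1,i_2,\dots)$ is the Koszul
complex on the non-zero integers among the $i_l$. It is acyclic if one of them is a
unit. Hence $\K\Gamma^a$ is acyclic for $0<a<p$. For $a=p$ the only homology is in
degree $0$, where it is $\Gamma^pV/(V\cdot\Gamma^{p-1}V)=V^{(1)}$.

\emph{Step 2: Hooks.}
Let $\kappa\colon\Gamma^a\otimes\Lambda^{p-a}\to\Gamma^{a-1}\otimes\Lambda^{p-a+1}$ be
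the differential of the exact Koszul complex, and let $K_a$ be its image. Then
$K_1=\Lambda^p$ and $K_p\cong\Gamma^p$, and the kernel of $\kappa$ is $K_{a+1}$.
For $1\leq a<p$, we claim that
$$
0\to K_{a+1}(V)\to\Gamma^a(V\oplus\Z_pe)\otimes\Lambda^{p-a}V
\xrightarrow{\ \kappa\ }K_a(V\oplus\Z_pe)\to0
$$
is exact. In weight $0$ for $e$, this has just been said. In weight $j\geq1$, the Koszul
complex of $V\oplus\Z_pe$ is the sum of the elements $e^{[j]}\xi$ and
$e^{[j-1]}e\wedge\xi$, with $\xi$ in the Koszul complex of $V$, and
$$
\kappa(e^{[j]}\xi)=e^{[j]}\kappa\xi\pm e^{[j-1]}e\wedge\xi.
$$
So the elements of the first kind form a complement to $\Img\kappa=\Ker\kappa$, and
$\kappa$ maps them isomorphically onto its image. This proves the claim.

The sequence respects the action of the Lie algebra $V$. Form the Chevalley--Eilenberg
complexes of weight zero. The middle term gives $\K\Gamma^a\otimes\Lambda^{p-a}$, which
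is acyclic by Step 1. The left term gives $K_{a+1}$ in degree $0$. So the homology of
$\K K_a$ is $K_{a+1}$, in degree $1$.

\emph{Step 3: Conclusion.}
By induction, the homology of $D_m$ is $K_m$, in degree $p+m-1$, for $1\leq m\leq p$.
In particular, that of $D_p$ is $\Gamma^p$, in degree $2p-1$. One more application of
$\K$ gives the theorem, by Step 1.
\end{proof}

\begin{theorem}\label{T: Failure}
If $n\geq p+3$, then $b_{2p-1}(U_n(\Z))<b_{2p-1}(\uu_n)$.
\end{theorem}

\begin{proof}
Let $N$ consist of the matrices in $U_n(\Z)$ whose $(1,2)$ entry vanishes. Its lower
central series is given by the block superdiagonals for the partition $(2,1,\dots,1)$.
So $N$ is regular, and $\gr N\otimes\Z_p=\n(V,n-2)$ with $V$ of rank $2$. The matrix
$1+e_{12}$ acts through $V$, as a unipotent Jordan block. Thus $U_n(\Z)$ is a shear
extension of $N$, with associated Lie ring $\uu_n$.

Consider the summand of $\Lambda\n(V,n-2)$ of weight $-p$ for $e_{p+1}$ and weight $0$
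for all other $e_j$. By descending induction on $j$, its monomials contain no entry
from a column $j>p+1$. So it is $D_{p+1}(V)$. By Theorem \ref{T: Twist}, $V^{(1)}$ is a
summand of $H_{2p-1}(\gr N;\F_p)$. It has defect $1$ by Example \ref{X: Frobenius}, and
the Defect Theorem applies.
\end{proof}

\section{Tournaments}

It remains to treat $n\leq p+2$. We first compute the homology of $\uu_n$ in this
range, with coefficients in $\Z_p$.

The basis vector $e_{ij}$ has the weight $\epsilon_i-\epsilon_j$ and the height $j-i$.
A monomial in $\Lambda\uu_n$ describes a tournament on $n$ players: for $i<j$, player
$j$ beats player $i$ exactly when $e_{ij}$ occurs. If the monomial has weight $\lambda$,
then player $i$ has the \textbf{score}
$$
s_i=n-i-\lambda_i.
$$
Let $C(s)$ be the summand of $\Lambda\uu_n\otimes\Z_p$ with score vector $s$, and let
$H(s)$ be its homology. Let $\iota(s)$ be the number of pairs $i<j$ with $s_i<s_j$.

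The next lemma is an instance of the reduction to $\mathfrak{sl}_2$ that Demazure
\cite{Demazure} used to prove Bott's theorem.

\begin{lemma}\label{L: Exchange}
Let $n\leq p+2$, and suppose $a=s_i-s_{i+1}$ satisfies $0\leq a\leq p-2$. Let $s'$ arise
from $s$ by exchanging these two entries. If $a=0$, then $H(s)=0$. If $a>0$, then
$H_{j+1}(s')\cong H_j(s)$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mathfrak{m}$ be the span of all basis vectors other than $e_{i,i+1}$. The copy of
$\mathfrak{sl}_2$ in rows $i$ and $i+1$ acts on it by derivations. Call its generators
$E=\ad e_{i,i+1}$, $E^-$ and $h$. Let $\lambda$ be the weight belonging to $s$, and let
$M$ be the part of $\Lambda\mathfrak{m}\otimes\Z_p$ with weights in
$\lambda+\Z(\epsilon_i-\epsilon_{i+1})$. Write $M_k$ for the part on which $h=k$. Then
$C(s)$ and $C(s')$ are the mapping cones of
$$
E\colon M_{-a-1}\to M_{-a+1} \qquad\text{and}\qquad E\colon M_{a-1}\to M_{a+1}.
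$$
All the $k$ that occur satisfy $k\equiv a+1\pmod 2$. They also satisfy
$|k|\leq n-2\leq p$, since $\mathfrak{m}$ is the sum of $n-2$ standard representations
and a trivial one.

The Casimir operator $\Omega=E^-E+\frac14\big((h+1)^2-a^2\big)$ is therefore integral
on $M$, and it commutes with the differential. On a rational irreducible summand of
highest weight $m$, it is the scalar
$$
\frac{m+1-a}{2}\cdot\frac{m+1+a}{2}.
$$
Both factors are integers of absolute value less than $p$. So this scalar is a unit
unless $m=a-1$, when it is zero. It follows that $M=\Ker\Omega\oplus\Img\Omega$, with
$\Omega$ invertible on the second summand.

Now $\Omega=E^-E$ on the sources of the two maps above, and $\Omega=EE^-$ on their
targets. Hence $\Img\Omega$ contributes nothing to the homology of either cone.
If $a=0$, then $\Ker\Omega=0$ and we are done. Otherwise $M'=\Ker\Omega$ has only the
highest weight $a-1$, so $M'_{\pm(a+1)}=0$. The two cones then reduce to $M'_{-a+1}$ and
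to $M'_{a-1}$ shifted up by one degree. Finally, $E^{a-1}$ is an isomorphism between
these complexes, because its composites with $(E^-)^{a-1}$ are the unit $((a-1)!)^2$.
\end{proof}

Suppose $n=p+2$. We call $s$ \textbf{exceptional} if it contains each of the
\textbf{middle values} $2,\dots,p-1$ once, and its other four entries read, in order,
$1,p,1,p$ or $p,1,p,1$.

\begin{theorem}\label{T: Scores}
Let $n\leq p+2$. Then $H(s)=0$, apart from the following cases.
\begin{itemize}
\item If $s$ is a permutation of $0,\dots,n-1$, then $H(s)$ is $\Z_p$, in degree
$\iota(s)$.
\item If $s$ is exceptional, then $H(s)$ is $\Z/p$. It lies in degree $\iota(s)$ for the
pattern $1,p,1,p$, and in degree $\iota(s)+1$ for the pattern $p,1,p,1$.
\end{itemize}
\end{theorem}

The first case gives the classes of Kostant \cite{Kostant}. For $n\leq p+1$ the
theorem is due to Dwyer \cite{Dwyer}.

\begin{proof}
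A permutation is the score vector of a single tournament, which gives the first case.

Suppose that a set $S$ of $k$ players has the least possible total score $\binom k2$.
Apply Lemma \ref{L: Extremal} with $\ell(\lambda)=\sum_{i\in S}\lambda_i$. It shows that
$C(s)$ is, up to a shift, the tensor product of the complexes for the tournaments
within $S$ and within its complement. If some score is $0$ or $n-1$, this reduces the
theorem to the case of $n-1$ players. By induction we may thus assume that all scores
lie between $1$ and $n-2$.

If $n\leq p+1$, any two scores differ by at most $p-2$, and two of them are equal.
By Lemma \ref{L: Exchange} we may move these next to each other, and so $H(s)=0$.

Let $n=p+2$, and suppose $H(s)\neq0$. A middle value may be exchanged with any
neighbour. Hence no middle value is repeated, and the entries $1$ and $p$ alternate.
Neither of these can occur three times. For then the three players, or all the
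others, would form a set $S$ as above, and $C(s)$ would have as a factor the acyclic
complex $C(1,1,1)$, which is $e_{12}\wedge e_{23}\mapsto\pm e_{13}$. Since there are
$p+2$ entries, $s$ is exceptional.

The vector $s=(1,p,p-1,\dots,2,1,p)$ has the weight $(p,0,\dots,0,-p)$, so that
$C(s)=D_{p+1}(\Z_p)$. By Theorem \ref{T: Twist}, its homology is $\Z/p$ in degree
$2p-1=\iota(s)$. All other vectors with the pattern $1,p,1,p$ are reached by moving
middle values, and each exchange alters the degree and $\iota$ by the same amount.

The vectors with the other pattern are the $\bar s=(n-1-s_i)_i$. By Poincar\'e duality,
$C(\bar s)$ is dual to $C(s)$, and its homology is $\Z/p$ in degree
$\binom n2-\iota(s)-1$. There are two pairs of equal entries, so
$\iota(s)+\iota(\bar s)=\binom n2-2$. That degree is therefore $\iota(\bar s)+1$.
\end{proof}

\begin{theorem}\label{T: Unitriangular}
There is an isomorphism $H_*(U_n(\Z);\Z_{(p)})\cong H_*(\uu_n;\Z_{(p)})$ if and
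only if $n\leq p+2$. In particular, the integral homology groups agree if and
only if $n\leq4$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{T: Failure}. Let $n\leq p+2$. We may use
coefficients in $\Z_p$, and we consider the spectral sequence of Theorem \ref{T: May}
for $U_n(\Z)$.

For positive integers $r_1,\dots,r_{n-1}$, multiplying the $(i,j)$ entry by
$r_i\cdots r_{j-1}$ is an endomorphism of $U_n(\Z)$. On the weight
$\lambda=\sum m_i(\epsilon_i-\epsilon_{i+1})$ it acts by the scalar
$r^\lambda=\prod r_i^{m_i}$. Assume inductively that the earlier differentials vanish.
A component $H(s)\to H(s')$ of the next one is then annihilated by every
$r^\lambda-r^{\lambda'}$, where $\lambda\neq\lambda'$ are the two weights. So it is zero
unless $s'$ is exceptional and $s\equiv s'\pmod{p-1}$. For $n\leq p+1$, the sequence
therefore degenerates, and all its terms are free. This settles that case.

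Let $n=p+2$, with $p$ odd. An exceptional vector has four entries congruent to $1$
modulo $p-1$, and a permutation has two. So the two kinds are never congruent. Two
distinct exceptional vectors are congruent only if their middle values occupy the same
places. One of them, $s^+$, then has the pattern $1,p,1,p$, and the other, $s^-$, has
the pattern $p,1,p,1$. If these entries occupy the places $i<j<k<l$, then
$$
\lambda^+-\lambda^-=(p-1)(\epsilon_i-\epsilon_j+\epsilon_k-\epsilon_l).
$$
So $s^+$ has the greater height.

It also has the greater degree. The pairs among the four entries contribute $3$ to
$\iota(s^+)$ and $1$ to $\iota(s^-)$. A middle value preceded by $0,1,2,3,4$ of the four
entries forms with them $2,3,2,3,2$ increasing pairs in $s^+$, and $2,1,2,1,2$ in $s^-$.
Hence $\iota(s^+)>\iota(s^-)+1$, as claimed. A differential raises the height and
lowers the degree, so none joins $s^+$ and $s^-$. The sequence degenerates.

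To settle the extensions, decompose $H_j(U_n(\Z);\Z_p)$ according to the eigenvalues
modulo $p$ of the commuting endomorphisms above. The graded pieces of one summand
belong to mutually congruent score vectors. So either they are all free, or there is a
single piece, which is $\Z/p$. This gives the isomorphism.

There remains $p=2$, $n=4$. The torsion consists of $\Z/2$ in degree $2$ and height $4$,
and $\Z/2$ in degree $3$ and height $6$. The free classes have the heights
$$
2,3,3,3,3 \text{ in degree } 2, \qquad 4,4,5,5,6,6 \text{ in degree } 3, \qquad
7,7,7,7,8 \text{ in degree } 4.
$$
No differential can therefore reach the torsion, and the sequence degenerates. In each
of the degrees $2$ and $3$, the torsion lies in the piece of greatest height. That piece
is a submodule of the abutment with free quotient, so the extension splits.
\end{proof}

\end{document}
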